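# A context lemma for stateful SOS: short proofs of the congruence and undecidability theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov, Milius, Schröder, Tsampas and Urbat proved three main results about stateful SOS specifications. Trace equivalence is a congruence for streamlined specifications. Termination equivalence is a congruence for cool specifications. In general, both congruence properties are undecidable. We give short elementary proofs of all three at full strength. The first two follow from one lemma, valid for every specification: congruence need only be checked in the argument positions that an operator runs. The third follows from a specification with four operators and needs no analysis of equivalence classes.

## 1. Previous results and what is new

We prove the following theorem. Its terms are defined in Section 2.

**Theorem** ([1, Theorems 5.4, 5.11 and 4.12]).

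- **(A)** For every streamlined specification, trace equivalence is a congruence.
- **(B)** For every cool specification, termination equivalence is a congruence.
- **(C)** It is undecidable whether the trace equivalence of a given primitive recursive specification is a congruence. The same holds for termination equivalence.

**Known proofs.** The original paper [1] gives three separate arguments.

- For (A), it introduces two families of approximate equivalences, indexed by step counts and by states. It proves a strengthened two-part claim simultaneously for all operators, with six rule cases.
- For (B), it nests a structural induction inside an induction on run length, with a further analysis of rule shapes.
- For (C), it simulates a Turing machine using seven operators, seventeen rule schemes and auxiliary counters. For a non-halting machine, it then classifies all programs up to each equivalence.

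The same authors later recovered compositionality results for stateful SOS categorically [2]. They translate a specification into a two-sorted reader–writer language, prove that the translation preserves semantics, and apply general congruence theorems for abstract GSOS and lax bialgebras. They also cover cost equivalence, studied earlier by Abou-Saleh and Pattinson [3]. The recent categorical treatment of traces in [4] concerns De Simone formats. The proofs in [1] are the most elementary ones I know.

**What is new.** The theorem is due to [1]. The contribution here is its proof.

1. A context lemma (Section 3) replaces both congruence arguments. Its proof makes no case distinction on rule shapes and uses no nested or simultaneous induction.
2. Each format then requires only a short check about one operator, with all but one argument fixed (Section 4).
3. In the new reduction for (C), all programs are equivalent when the machine does not halt, so there is nothing to classify (Section 5).

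The only external result used is the undecidability of the halting problem.

**Credit for ideas.** We replace an occurrence of a subprogram only when it is about to run. This idea comes from context lemmas for functional languages, due to Milner [5], Mason and Talcott [6], and Schmidt-Schauß and Sabel [7]. Singling out the arguments that an operator runs goes back to the cool formats of Bloom [8] and van Glabbeek [9].

## 2. Definitions

Fix a set $S$ of states and a signature of operators of finite arity. A *program* is a closed term. An equivalence on programs is a *congruence* if every operator preserves it.

A *step* has the form $s,p\to s',p'$, where $p$ is a program and $s,s'\in S$. Its *output* is $s'$. Its *successor* $p'$ is a program or the termination marker $\checkmark$. Its *label* is $(s',\mathsf{te})$ if $p'=\checkmark$, and $(s',\mathsf{pr})$ otherwise.

A (stateful SOS) *specification* has exactly one *rule* for each $n$-ary operator $f$, state $s$ and list of labels $\ell_1,\dots,\ell_n$. The rule gives a *conclusion* $(s',t)$, with $s'\in S$. The *target* $t$ is either $\checkmark$ or a term in the variables $x_1,\dots,x_n$ and those $y_i$ for which $\ell_i$ has tag $\mathsf{pr}$. A specification is *primitive recursive* if the map $(f,s,\ell_1,\dots,\ell_n)\mapsto(s',t)$ is, under a standard encoding.

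Every program has exactly one step from each state, defined by structural recursion. If the steps $s,p_i\to s_i,p_i'$ have labels $\ell_i$, and the corresponding rule for $f$ and $s$ has conclusion $(s',t)$, then

$$s,f(p_1,\dots,p_n)\ \to\ s',\ t[p_i/x_i,\ p_i'/y_i]_{i=1,\dots,n}.$$

The *run* of $p$ from $s$ is the sequence $s,p\to s_1,p_1\to s_2,p_2\to\cdots$, which stops if it reaches $\checkmark$. Its *trace* is $\mathrm{tr}(s,p)=s_1s_2\cdots$. Its *result* $\mathrm{res}(s,p)$ is the last state if the run is finite, and $\bot$ otherwise. Let $\mathrm{tr}(s,\checkmark)$ be the empty sequence and put $\mathrm{res}(s,\checkmark)=s$. Every step $s,p\to s',p'$ then satisfies

$$\mathrm{tr}(s,p)=s'\cdot\mathrm{tr}(s',p'),\qquad \mathrm{res}(s,p)=\mathrm{res}(s',p').\tag{1}$$

Programs are *trace equivalent*, $p\simeq q$, if they have the same trace from every state. They are *termination equivalent*, $p\approx q$, if they have the same result from every state. Thus $p\simeq q$ implies $p\approx q$.

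These are the equivalences of [1]. There the trace is obtained by unfolding a program into its tree of steps and following the branch on which each output is the next input. That branch is the run.

**A trace determines the label of the first step.** Its first letter is the output, and the step terminates exactly when the trace has length one.

### The two formats

An operator is *passive* if the conclusions of its rules depend only on $s$ and contain no $y_i$. Both formats allow arbitrary passive operators. Every other operator $f$ must have a *receiving position* $j$ satisfying the conditions below. Write

$$f^{j}=f(x_1,\dots,x_{j-1},y_j,x_{j+1},\dots,x_n).$$

Call a target an *exit* if it is $\checkmark$ or a term in the variables $x_i$ with $i\ne j$.

**Streamlined.** Each rule for $f$ satisfies one of the following.

- (S1) For some state $r$, we have $\ell_j=(r,\mathsf{pr})$ and the conclusion is $(r,f^j)$ or $(r,y_j)$.
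- (S2) The target is an exit.

The conclusion may depend on $s$ and on all the labels.

**Cool.** The rules for $f$ satisfy both of the following.

- (C1) If $\ell_j=(r,\mathsf{pr})$, the conclusion is $(r,f^j)$.
- (C2) If $\ell_j=(r,\mathsf{te})$, the conclusion depends only on $r$, and its target is an exit.

## 3. The context lemma

A rule may copy an argument into an arbitrary term, as when a loop is unfolded. Changing one argument can therefore change many subterms later in the run. The following lemma deals with this once, independently of any format.

**Lemma.** Take any specification, and let $\equiv$ be $\simeq$ or $\approx$. Mark some argument positions of each operator so that:

- **(M1)** $y_i$ occurs in the target of a rule for $f$ only if position $i$ of $f$ is marked;
- **(M2)** if $\equiv$ is $\approx$, conclusions do not depend on the labels at unmarked positions.

Then $\equiv$ is a congruence if and only if

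- **(H)** $p\equiv q$ implies $f(\dots,p,\dots)\equiv f(\dots,q,\dots)$ whenever the displayed position is marked and the other arguments are the same on both sides.

*Proof.* Every congruence satisfies (H). Conversely, assume (H).

Let $R$ be the least relation on programs that contains $\equiv$ and is closed under the operators: if $u_i\,R\,v_i$ for all $i$, then $f(u_1,\dots,u_n)\,R\,f(v_1,\dots,v_n)$. This relation is reflexive and symmetric. Substituting related programs into a term gives related programs. It suffices to show that $u\,R\,v$ implies $u\equiv v$.

Declare $\checkmark$ to be related to itself only. For programs $u,w$, write $u\bowtie w$ if $u\,R\,w$ and, from every state, the steps of $u$ and $w$ have equal labels and related successors.

**Step 1. If $u\,R\,v$ for programs $u,v$, there is a program $w$ with $u\bowtie w\equiv v$.**

We use induction on the derivation of $u\,R\,v$. If $u\equiv v$, take $w=u$.

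Otherwise $u=f(u_1,\dots,u_n)$ and $v=f(v_1,\dots,v_n)$ with $u_i\,R\,v_i$. The induction hypothesis gives $u_i\bowtie w_i\equiv v_i$. Obtain $w$ from $v$ by replacing $v_i$ with $w_i$ at every marked position. Then $u\,R\,w$. Also $w\equiv v$, by one application of (H) for each marked position.

Fix a state $s$ and compare the steps of the arguments of $u$ and $w$ from $s$.

- At marked positions they have equal labels and related successors, since $u_i\bowtie w_i$.
- At unmarked positions the labels are irrelevant if $\equiv$ is $\approx$, by (M2). They are equal if $\equiv$ is $\simeq$, since $u_i\bowtie w_i\simeq v_i$ and traces determine labels.

Hence the rules applied to $u$ and $w$ have the same conclusion $(s',t)$. Each $x_i$ in $t$ is replaced by related programs on the two sides. By (M1), so is each $y_i$ in $t$. The two steps therefore have equal labels and related successors, so $u\bowtie w$.

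**Step 2. If $u\,R\,v$ for programs $u,v$, then $u\equiv v$.**

Let $s_0,u_0\to s_1,u_1\to\cdots$ be the run of $u_0=u$ from any state $s_0$, and put $v_0=v$. As long as $u_k\ne\checkmark$, Step 1 applied to $u_k\,R\,v_k$ gives $w_k$ and $v_{k+1}$ with

$$v_k\equiv w_k,\qquad s_k,w_k\to s_{k+1},v_{k+1},\qquad u_{k+1}\,R\,v_{k+1}.$$

By (1), for every index $k$ of the run,

$$\begin{aligned}\mathrm{tr}(s_0,v)&=s_1\cdots s_k\cdot\mathrm{tr}(s_k,v_k)&&\text{if $\equiv$ is $\simeq$},\\ \mathrm{res}(s_0,v)&=\mathrm{res}(s_k,v_k)&&\text{if $\equiv$ is $\approx$}.\end{aligned}$$

Suppose the run ends with $u_k=\checkmark$. Then $v_k=\checkmark$, so $u$ and $v$ have the same trace, respectively the same result, from $s_0$.

Suppose the run is infinite. For $\simeq$, the first identity gives $\mathrm{tr}(s_0,v)=s_1s_2\cdots=\mathrm{tr}(s_0,u)$. For $\approx$, the run of $v$ from $s_0$ is infinite too: otherwise the finite case, applied to $v\,R\,u$, would make $u$ terminate. ∎

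## 4. Proofs of (A) and (B)

Mark the receiving position of each non-passive operator, and nothing else. By their definitions, both formats satisfy (M1) and the cool format satisfies (M2). It remains to check (H).

Fix a non-passive operator and all its arguments except the receiving one. Write $F(p)$ for the program with $p$ in that position. An exit does not mention that position, so it yields the same successor whatever $p$ is.

**Proof of (A).** We show by induction on $k$, for all $s,p,q$, that if $\mathrm{tr}(s,p)=\mathrm{tr}(s,q)$, then $\mathrm{tr}(s,F(p))$ and $\mathrm{tr}(s,F(q))$ agree when truncated to at most $k$ letters. The case $k=0$ is trivial.

For $k>0$, the steps of $p$ and $q$ from $s$ have the same label. So the same rule applies to $F(p)$ and $F(q)$, and both produce the same output $r$.

- Under (S2), their successors are identical.
- Under (S1), we have $s,p\to r,p'$ and $s,q\to r,q'$, with $\mathrm{tr}(r,p')=\mathrm{tr}(r,q')$ by (1). The successors are either $p'$ and $q'$, or $F(p')$ and $F(q')$. In the first case the remaining traces are equal. In the second, the induction hypothesis applies.

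This proves (H), and the lemma gives (A). ∎

**Proof of (B).** By (C1), the run of $F(p)$ from $s$ follows the run of $p$ from $s$ until $p$ takes a terminating step. If $p$ never does, then $\mathrm{res}(s,F(p))=\bot$. If $p$ terminates with result $r$, then by (C2) the run of $F(p)$ reaches a state and a successor that depend only on $r$.

Thus $\mathrm{res}(s,F(p))$ is a function of $\mathrm{res}(s,p)$. This proves (H), and the lemma gives (B). ∎

## 5. Proof of (C)

Given a Turing machine $M$, put $h(n)=n$ if $M$ halts on the empty tape within $n$ steps, and $h(n)=0$ otherwise. Note that $h(0)=0$.

Take $S=\mathbb N$, three constants $a,b,c$ and one unary operator $g$, with these rules:

$$s,a\to0,a\qquad\quad s,b\to0,c\qquad\quad s,c\to\begin{cases}0,c&\text{if }h(s)=0,\\0,\checkmark&\text{otherwise,}\end{cases}$$

$$s,g(p)\to h(s),p'\quad\text{whenever}\quad s,p\to s',p'\quad\text{(including }p'=\checkmark\text{)}.$$

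This specification is primitive recursive, and a description of it is computable from $M$.

*Suppose $M$ does not halt.* Then $h$ is identically zero. By structural induction, every step has label $(0,\mathsf{pr})$, so every trace is $000\cdots$. Both $\simeq$ and $\approx$ therefore relate all programs, and both are congruences.

*Suppose $M$ halts.* Since $h(0)=0$, both $a$ and $b$ still have trace $000\cdots$ from every state. Hence $a\simeq b$. Choose $n>0$ with $h(n)=n$. Then

$$n,g(a)\to n,a\to0,a\to\cdots\qquad\text{whereas}\qquad n,g(b)\to n,c\to0,\checkmark.$$

So $g(a)\not\approx g(b)$. Since $\simeq$ is contained in $\approx$, neither is a congruence.

Each equivalence is therefore a congruence exactly when $M$ does not halt on the empty tape, which is undecidable. ∎

## 6. Two by-products

**Cost equivalence.** Call two programs cost equivalent if, from every state, they both diverge or both terminate with the same result after the same number of steps. The lemma holds for this equivalence when (M2) is imposed as for $\approx$. In Step 2, one also records that the run of $v$ from $s_0$ is $k$ steps longer than that of $v_k$ from $s_k$.

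In the proof of (B), $F(p)$ reaches its exit after exactly as many steps as $p$ takes to terminate. So (H) holds, and cost equivalence is a congruence for cool specifications. This covers the additional equivalence treated in [2].

**Operators outside the formats.** The lemma allows several marked positions per operator. For $\varnothing\ne B\subsetneq S$, let $\mathsf{if}_B(p,q)$ take exactly the step of $p$ when $s\in B$, and exactly the step of $q$ otherwise. Both $y_1$ and $y_2$ occur in its targets, so it fits neither format.

Mark both positions. From each state, the trace and result of $\mathsf{if}_B(p,q)$ are those of the selected argument, so (H) holds. The checks in Section 4 use only the rules of the operator being checked. Hence (A) and (B) remain true when such conditionals are added.
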